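\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Gr}{\mathcal{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Star products in infinite dimensions]{Infinite-dimensional symplectic Banach manifolds\\ have no star products}
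\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} By a theorem of De Wilde and Lecomte, the algebra of smooth functions on a finite-dimensional symplectic manifold has a deformation quantisation. We prove that this fails, even locally, for every infinite-dimensional strong symplectic Banach manifold. We also determine which constant Poisson structures on a Hilbert space can be quantised: they are exactly those that belong to the Schatten class $\Sch_p$ for every $p>1$. The obstruction comes from an estimate valid for all bounded formal deformations of the algebra of smooth functions. Their coefficients satisfy Grothendieck's inequality for $n$-tuples up to a factor $n^\gamma$, with $\gamma>0$ arbitrary.
\end{abstract}
\maketitle

\section{Introduction}
Given a commutative complex algebra $A$, a \emph{deformation} of $A$ is an associative $\CC[[\hbar]]$-bilinear product on $A[[\hbar]]$ of the form
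$$f\star g=\sum_{m=0}^\infty \hbar^m B_m(f,g)\qquad (f,g\in A),$$
where the maps $B_m\colon A\times A\to A$ are bilinear and $B_0(f,g)=fg$. If $A$ carries a Poisson bracket and $B_1(f,g)-B_1(g,f)=\{f,g\}$, the deformation is called a \emph{star product}, or a deformation quantisation. The notion is due to Bayen, Flato, Fr{\o}nsdal, Lichnerowicz, and Sternheimer \cite{BFFLS}. The basic existence theorem, proved by De Wilde and Lecomte \cite{DL} and by Fedosov \cite{Fe}, gives a star product on the smooth functions of every finite-dimensional symplectic manifold. Kontsevich \cite{Ko} extended it to all finite-dimensional Poisson manifolds.

The phase spaces of field theory have infinite dimension, and this paper is concerned with the existence question for them. A Banach manifold $M$ is \emph{symplectic} if it is endowed with a closed $2$-form $\omega$ such that $v\mapsto\omega_x(v,\cdot)$ is an isomorphism from $T_xM$ onto $T_x^*M$ for each $x$ (such forms are often called strong). The Poisson bracket is then defined on all smooth functions, exactly as in finite dimensions. By a \emph{star product on $M$} we mean a star product on $C^\infty(V)$ for every open $V\subseteq M$, compatible with restrictions, whose coefficients $B_m$ are \emph{differential}. This last word only means that $B_m(f,g)(x)$ depends on finitely many derivatives of $f$ and $g$ at $x$; no continuity is required (see \S\ \ref{sec: smooth}).

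\begin{problem}\label{problem} Does an infinite-dimensional symplectic Banach manifold admit a star product? In particular, does $\ell_2\oplus\ell_2$, with its canonical symplectic form?
\end{problem}

The finite-dimensional formulas are of no help, because they involve traces. The known constructions therefore work on smaller algebras: functions with Hilbert--Schmidt derivatives \cite{Di}, functions that are smooth in the sense of Malliavin \cite{DiL}, completions of symmetric algebras \cite{Wa, SW}, or functionals subject to wave front conditions \cite{DF}. The work closest to ours is that of Dito \cite{Di}. He expects that one cannot quantise all smooth functions, even on a Banach space, but to our knowledge this has not been proved for any Banach space. The negative results of Shoikhet \cite{Sh}, Dito \cite{Di2}, and Willwacher \cite{Wi} are of a different kind. They exclude universal formulas built from graphs without oriented cycles, and they give no obstruction for constant brackets.

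The divergence of a particular formula does not decide the problem. For example, the Moyal square of the function $\|z\|^2$ on a complex Hilbert space diverges, and yet this function belongs to a large algebra of polynomials that is quantised by the Wick product, \cite{AN}. Moreover, in infinite dimensions a constant symplectic form may have many inequivalent star products on the same algebra, \cite{Di}. Hence one has to exclude every ordering and every system of counterterms, with no normal form to rely on.\smallskip

We do so by means of a quantitative consequence of associativity. Call a deformation \emph{bounded} if each $B_m$ maps products of bounded sets to bounded sets. Differential deformations of $C^\infty(U)$ are bounded, and so are all deformations with separately continuous, possibly non-local, coefficients (Lemma \ref{lemma: bounded}). For functionals $\xi_1,\dots,\xi_n$ on a Banach space $E$, put
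$$w(\xi):=\sup_{\|v\|\leq1}\Big(\sum_{i=1}^n|\xi_i(v)|^2\Big)^{1/2}.$$

\begin{mainth}\label{mth: estimate} Let $U$ be an open subset of a Banach space $E$ and let $\star$ be a bounded deformation of $C^\infty(U)$. For every $m\in\N$, $x\in U$, and $\gamma>0$ there is a constant $C$ such that
$$\sum_{i=1}^n \left|B_m(\xi_i,\eta_i)(x)\right|\leq C\, n^\gamma\, w(\xi)\, w(\eta)$$
for all $n\in\N$ and $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n\in E^*$. Consequently, a Poisson bracket that has a bounded star product obeys the same estimate.
\end{mainth}

With $\gamma=1$ this holds for every bounded bilinear map. With $\gamma=0$ it would be the inequality that Grothendieck proved for bilinear forms on $C(K)$-spaces (see \cite{Pi}). A symplectic bracket in infinite dimensions requires $\gamma\geq 1/2$, and this answers Problem \ref{problem} with no assumption on the model space.

\begin{mainth}\label{mth: symplectic} A symplectic Banach manifold admits a star product if and only if it is finite-dimensional. Moreover, if $U$ is a non-empty open subset of an infinite-dimensional Banach space, endowed with any symplectic form, then $C^\infty(U)$ has no bounded star product.
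\end{mainth}

The theorem covers $\ell_2\oplus\ell_2$, the projective Hilbert space with the Fubini--Study form, and the cotangent bundle of every manifold modelled on an infinite-dimensional reflexive space.\smallskip

Brackets that are small enough can be quantised, and for constant brackets on a Hilbert space Theorem \ref{mth: estimate} gives the exact threshold.

\begin{mainth}\label{mth: Schatten} Let $U$ be a non-empty open subset of a real Hilbert space $H$, let $\pi$ be a bounded skew-adjoint operator on $H$, and set $\{f,g\}:=\langle\pi\nabla f,\nabla g\rangle$. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $C^\infty(U)$ has a differential star product;
\item $C^\infty(U)$ has a bounded star product;
\item $\pi$ belongs to the Schatten class $\Sch_p$ for every $p>1$.
\end{enumerate}
\end{mainth}

For instance, consider the canonical bracket of a field and its momentum on the product of Sobolev spaces $H^a(\mathbb{T}^d)\oplus H^b(\mathbb{T}^d)$, where $a+b\leq0$. Its singular values are $(1+|k|^2)^{(a+b)/2}$, $k\in\mathbb{Z}^d$, each taken twice. So it can be quantised if and only if $a+b\leq-d$. At the endpoint $\pi$ is not of trace class, which shows that Theorem \ref{mth: estimate} is false for $\gamma=0$.\smallskip

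Section \ref{sec: prelim} contains the definitions and three lemmas. Theorem \ref{mth: estimate} is proved in Section \ref{sec: Th A}. In Section \ref{sec: consequences} we deduce Theorems \ref{mth: symplectic} and \ref{mth: Schatten}, and we extend the negative result to polynomials and to holomorphic functions.

\section{Preliminary material}\label{sec: prelim}
Unless stated otherwise, Banach spaces are real, functions are complex-valued, and smooth means $C^\infty$ in the sense of Fr\'echet. Manifolds are non-empty, paracompact, and modelled on a fixed Banach space. Real linear and multilinear maps are extended to complex scalars without comment. We write $|\cdot|$ for the Euclidean norm on $\CC^N$, and $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_{\rm op}$ for the trace, Hilbert--Schmidt, and operator norms of a matrix. The coefficient of $\hbar^e$ in a formal series $F$ is denoted by $[\hbar^e]F$.

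\subsection{Algebras of smooth functions}\label{sec: smooth}
Let $U$ be an open subset of a Banach space $E\neq\{0\}$ and let $A:=C^\infty(U)$. The seminorms $f\mapsto\sup_{x\in K}\|D^kf(x)\|$, with $k\geq0$ and $K\subseteq U$ compact, turn $A$ into a complete locally convex space. Since a convergent sequence together with its limit is compact, for every bounded set $W\subseteq A$ and every $k$
\begin{equation}\label{eq: locally bounded}
\text{the function } x\mapsto\sup_{f\in W}\|D^kf(x)\| \text{ is locally bounded on } U.
\end{equation}

A bilinear map $B\colon A\times A\to A$ is \emph{bounded} if $B(W\times W)$ is bounded whenever $W$ is. It is \emph{differential} if each point of $U$ has a neighbourhood $V$ and an integer $d$ such that, for $y\in V$, the value $B(f,g)(y)$ depends only on the Taylor polynomials of order $d$ of $f$ and $g$ at $y$. This includes the bidifferential operators of \cite{Di}, whose coefficients are not assumed to be bounded forms. The next lemma uses a gliding hump argument in the manner of Peetre \cite{Pe}.

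\begin{lemma}\label{lemma: bounded} A bilinear map $B\colon A\times A\to A$ that is differential, or separately continuous, is bounded.
\end{lemma}

\begin{proof} We first check that, for $g\in A$ and $x\in U$, the functional $f\mapsto B(f,g)(x)$ is bounded on bounded sets. Only the differential case needs an argument. Take $V\ni x$ and $d$ as in the definition. For $y\in V$, let $t_y(P):=B(P,g)(y)$, a linear functional on the Banach space of continuous polynomials of degree at most $d$ on $E$. It suffices to prove that $t_x$ is bounded.

Pick $v\in E$ and $\ell\in E^*$ with $\ell(v)=1$ and $x_k:=x+v/k\in V$ for all $k\geq1$. Let $\chi_k\in C^\infty_c(\R)$ have disjoint supports, with $\chi_k=1$ near $1/k$. Suppose that $t_{x_k}$ is unbounded for all $k$ in an infinite set $I$. For $k\in I$ choose $P_k$ with $|t_{x_k}(P_k)|\geq k$ and with norm so small that the derivatives of order at most $k$ of $y\mapsto\chi_k(\ell(y-x))P_k(y)$ are bounded by $2^{-k}$ on the ball of radius $k$. The sum $f$ of these functions is smooth and equals $P_k$ near $x_k$. Thus $|B(f,g)(x_k)|\geq k$ for $k\in I$, although $B(f,g)$ is continuous at $x$. Hence $t_{x_k}$ is bounded for all large $k$. As $t_{x_k}\to t_x$ pointwise, $t_x$ is bounded by the Banach--Steinhaus theorem. The same reasoning applies to the second variable of $B$.

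Now let $W\subseteq A$ be bounded, closed, and absolutely convex. Its linear span $A_W$ is a Banach space with unit ball $W$. The forms $(f,g)\mapsto B(f,g)(x)$ are separately continuous, hence continuous, on $A_W$. Taking limits of difference quotients, we see by induction on $k$ that the forms
$$(f,g)\mapsto D^k\big(B(f,g)\big)(x)(v_1,\dots,v_k)$$
are continuous on $A_W$ as well. When $x$ runs through a compact set and $\|v_j\|\leq1$, they form a pointwise bounded family. So they are uniformly bounded, as required.
\end{proof}

\subsection{Rates of growth}\label{sec: growth}
To a tuple $F=(F_1,\dots,F_N)$ of elements of $A$ we attach the ellipsoid
$$\El(F):=\Big\{\sum_{\alpha=1}^N z_\alpha F_\alpha\colon z\in\CC^N,\ |z|\leq1\Big\}.$$
For every linear functional $\p$ on $A$ we have
\begin{equation}\label{eq: ellipsoid}
\sup_{\El(F)}|\p|=\Big(\sum_{\alpha=1}^N|\p(F_\alpha)|^2\Big)^{1/2}.
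\end{equation}
The \emph{exponent} $\delta(B)$ of a bounded bilinear map $B$ is the infimum of those $s\geq0$ such that, for every bounded $W\subseteq A$, the set
$$\Big\{N^{-s}\sum_{\alpha=1}^N B(F_\alpha,G_\alpha)\colon N\in\N,\ \El(F)\subseteq W,\ \El(G)\subseteq W\Big\}$$
is bounded.

We will handle functions $u\in A$ that depend on an integer $n\geq1$ and on further parameters. We write
$$u\prec n^s$$
if, for each $\e>0$, the functions $n^{-s-\e}u$ stay in a bounded subset of $A$ when $n$ and all the parameters vary. For tuples, $F\prec n^s$ means that the same is true of the ellipsoids $n^{-s-\e}\El(F)$. The relation is preserved by sums of a fixed number of terms and, by local convexity, by averages over a parameter.

\begin{fact}\label{fact: rules} Let $B\colon A\times A\to A$ be a bounded bilinear map.
\begin{enumerate}[\rm (i)]
\item $\delta(B)\leq1$, and the pointwise product has exponent $0$.
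\item If $F\prec n^a$ and $G\prec n^b$ are tuples of the same length $N\leq 2n^\theta$, then
$$\sum_{\alpha=1}^N B(F_\alpha,G_\alpha)\prec n^{a+b+\theta\delta(B)}.$$
\item If $F\prec n^a$ is a tuple and $u\prec n^b$ is a function, then the tuples $(B(F_\alpha,u))_\alpha$ and $(B(u,F_\alpha))_\alpha$ are $\prec n^{a+b}$.
\end{enumerate}
\end{fact}

\begin{proof} The convex hull of $B(W\times W)$ is bounded, so $\delta(B)\leq1$. By the Leibniz rule, a derivative of order $k$ of $\sum_\alpha F_\alpha G_\alpha$ at $x$ along unit vectors is a sum of $2^k$ terms $\sum_\alpha\p(F_\alpha)\psi(G_\alpha)$, where $\p$ and $\psi$ are derivatives of order at most $k$ at $x$ along unit vectors. By \eqref{eq: ellipsoid} and the Cauchy--Schwarz inequality, each term has modulus at most $\sup_W|\p|\cdot\sup_W|\psi|$. This proves (i). Items (ii) and (iii) follow from the definitions and bilinearity.
\end{proof}

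The next lemma, a form of the Landau--Kolmogorov inequality, allows us to take square roots.

\begin{lemma}\label{lemma: root} If $u\prec n^a$ for some $a$, and $u^2\prec n^{2b}$, then $u\prec n^b$.
\end{lemma}

\begin{proof} After dividing by $n^b$ and increasing $a$, we may assume that $b=0$, that $a>0$, and that the functions $n^{-a}u$ form a bounded set. Fix $k\geq0$, $\e>0$, $x_0\in U$, and an integer $J>k+a/\e$. By \eqref{eq: locally bounded} there are $C,r>0$, independent of $n$ and of the parameters, such that $|u|\leq Cn^\e$ and $\|D^Ju\|\leq Cn^a$ on the closed ball $B(x_0,2r)\subseteq U$.

Every $\phi\in C^J[0,L]$ satisfies
$$|\phi^{(k)}(0)|\leq C_J\left(L^{-k}\sup|\phi|+L^{J-k}\sup|\phi^{(J)}|\right),$$
because its Taylor polynomial of order $J-1$ is bounded by $\sup|\phi|+L^J\sup|\phi^{(J)}|$ on $[0,L]$. Apply this with $L=rn^{-\e}$ and $\phi(t)=u(x+tv)$, where $x\in B(x_0,r)$ and $\|v\|=1$. We get $|D^ku(x)(v,\dots,v)|\leq C'n^{(k+1)\e}$. By polarisation, $\|D^ku\|\leq C''n^{(k+1)\e}$ on $B(x_0,r)$. A compact set is covered by finitely many such balls, and $\e$ is arbitrary. Hence $u\prec n^0$.
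\end{proof}

\subsection{Averaging and compression of matrices}\label{sec: average}
We need to rewrite a sum over $n^2$ indices as an average of shorter sums. To this end we take one good linear map on the space $M_n$ of real $n\times n$ matrices and average it under a group of isometries. The estimate in (ii) below is of the type used in low-rank matrix recovery, \cite{RFP, CP}. It follows from Chevet's inequality, with the constant due to Gordon \cite{Ch, Go}: if $G$ is an $N\times D$ matrix and $Z$ is a vector in $\R^D$, both with independent standard Gaussian entries, then for every bounded symmetric set $T\subseteq\R^D$
\begin{equation}\label{eq: Chevet}
\mathbb{E}\sup_{X\in T}|GX|\leq \mathbb{E}\sup_{X\in T}\langle Z,X\rangle+\sqrt{N}\,\sup_{X\in T}|X|.
\end{equation}

\begin{lemma}\label{lemma: compression} For $n,N\in\N$ there is a finite family $(\Gamma_\sigma)_{\sigma\in\Gr}$ of linear maps from $M_n$ to $\R^N$ with the following properties.
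\begin{enumerate}[\rm (i)]
\item For every bilinear map $B$ on $A$ and all $n\times n$ matrices $\mu,\nu$ with entries in $A$,
$$\sum_{i,j=1}^n B(\mu_{ij},\nu_{ij})=\frac{1}{|\Gr|}\sum_{\sigma\in\Gr}\sum_{\alpha=1}^N B\big((\Gamma_\sigma\mu)_\alpha,(\Gamma_\sigma\nu)_\alpha\big).$$
\item For every $\sigma\in\Gr$ and every complex $n\times n$ matrix $X$,
$$|\Gamma_\sigma X|\leq 8\max\left\{\|X\|_2,\ \sqrt{n/N}\,\|X\|_1\right\}.$$
\end{enumerate}
\end{lemma}

\begin{proof} Identify $M_n$ with $\R^{n^2}$ and let $T:=\{X\in M_n\colon\|X\|_2\leq1,\ \|X\|_1\leq\sqrt{N/n}\}$. The expected operator norm of an $n\times n$ Gaussian matrix is at most $2\sqrt n$, so \eqref{eq: Chevet} gives $\mathbb{E}\sup_T|GX|\leq3\sqrt N$. The modulus of a standard Gaussian variable has mean larger than $3/4$, whence $\mathbb{E}\|G\|_2>\frac34 n\sqrt N$. Thus some realisation of $G$ satisfies $\sup_T|GX|<\frac4n\|G\|_2$. The map $\Gamma:=nG/\|G\|_2$ has $\|\Gamma\|_2=n$ and obeys (ii) for real $X$, with constant $4$. Real and imaginary parts have no larger norms than $X$, so the complex case follows.

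Let $\Gr$ be the group of maps $X\mapsto PXQ$, where $P$ and $Q$ are signed permutation matrices, and put $\Gamma_\sigma:=\Gamma\circ\sigma$. These maps satisfy (ii), as $\Gr$ preserves both norms. The operator $R:=|\Gr|^{-1}\sum_\sigma\Gamma_\sigma^*\Gamma_\sigma$ on $M_n$ commutes with $\Gr$. Changes of signs force $R$ to be diagonal in the basis of matrix units, and permutations force its diagonal entries to coincide. Its trace is $\|\Gamma\|_2^2=n^2$, so $R$ is the identity. Expanding the right-hand side of (i) now gives the left-hand side.
\end{proof}

\section{Proof of Theorem \ref{mth: estimate}}\label{sec: Th A}
We prove the stronger assertion that every coefficient of a bounded deformation has exponent $0$. The idea is to evaluate the fourfold product
$$\sum_{i,j=1}^n f_i\star f_j\star g_j\star g_i$$
in two ways. If we sum over $j$ first, we see that it behaves like the square of $\sum_i f_i\star g_i$. If we bracket it as $(f_i\star f_j)\star(g_j\star g_i)$, Lemma \ref{lemma: compression} turns it into an average of sums of only $n$ terms. This suggests that growth like $n^s$ at order $m$ forces growth like $n^{2s}$ at order $2m$, which cannot go on forever because exponents are at most $1$.

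The difficulty is that $f_i\star f_j$ and $g_j\star g_i$ contain corrections of higher order, which might cancel the growth. We control them in Steps 2 and 3, by using associativity once more and by compressing to a length between $n$ and $n^2$.

\begin{proof}[Proof of Theorem \ref{mth: estimate}] Set $\delta_l:=\delta(B_l)$. By Fact \ref{fact: rules}(i), $\delta_0=0$ and $\delta_l\leq1$ for all $l$. Suppose, in order to reach a contradiction, that some $\delta_l$ is positive.

\bigskip
\textbf{Step 1.} \textit{The critical order.}\medskip

Since $\delta_l/l\to0$, the number $\ro:=\max_{l\geq1}\delta_l/l>0$ is attained at finitely many indices. Let $m$ be the largest of them. Then
\begin{equation}\label{eq: critical}
\delta_l\leq\ro l\quad(l\geq0),\qquad \delta_m=\ro m\leq1,\qquad \delta_l<\ro l\quad(l>m).
\end{equation}
Let $\kappa$ be the least of the numbers $\ro^2$ and $\ro l-\delta_l$, for $m<l\leq2m$. Thus $0<\kappa\leq\ro$ and
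\begin{equation}\label{eq: unbalanced}
\delta_a+\delta_c\leq2\ro m-\kappa\qquad\text{whenever } a+c\leq2m \text{ and } (a,c)\neq(m,m).
\end{equation}
Indeed, either $a+c\leq2m-1$, or one of $a$ and $c$ exceeds $m$.

Fix a bounded set $W\subseteq A$. From now on, $n$ is arbitrary and $f=(f_i)_{i=1}^n$, $g=(g_i)_{i=1}^n$ are arbitrary tuples with $\El(f),\El(g)\subseteq W$; these are the parameters implicit in the symbol $\prec$. We call a function $u$ \emph{negligible} if $u\prec n^{2\ro m-\kappa}$. Put
$$h_a:=\sum_{i=1}^n B_a(f_i,g_i),\qquad h:=\sum_{i=1}^n f_i\star g_i=\sum_{a=0}^\infty\hbar^ah_a,$$
so that $h_a\prec n^{\delta_a}$. Our aim is to prove that $h_m^2$ is negligible.

\bigskip
\textbf{Step 2.} \textit{Compression of double sums.}\medskip

For $a,b,c\geq0$ define
$$\mu^a_{ij}:=B_a(f_i,f_j),\qquad \nu^b_{ij}:=B_b(g_j,g_i),\qquad \Sigma(a,b,c):=\sum_{i,j=1}^n B_c(\mu^a_{ij},\nu^b_{ij}).$$

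\begin{claim}\label{claim: Sigma} We have $\Sigma(a,b,c)\prec n^{\delta_a+\delta_b+\delta_c}$. Moreover, $\Sigma(m,b,c)$ is negligible if $b+c=m$ and $b\geq1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: Sigma}] Fix $\tau\geq0$, let $N:=\lceil n^{1+\tau}\rceil$, and take the maps $\Gamma_\sigma$ of Lemma \ref{lemma: compression}. We show that, with $\sigma$ as an additional parameter,
\begin{equation}\label{eq: compressed}
\Gamma_\sigma\mu^a\prec n^{r_a}\quad\text{and}\quad\Gamma_\sigma\nu^a\prec n^{r_a},\qquad\text{where } r_a:=\max\left\{\frac{\delta_a}{2},\ \delta_a-\frac\tau2\right\}.
\end{equation}

Let $q$ be a continuous seminorm on $A$, let $\e>0$, and let $\p$ be a linear functional with $|\p|\leq q$. Consider the scalar matrix $X:=(\p(\mu^a_{ij}))_{i,j}$. The constants below do not depend on $n$, $f$, $g$, $\sigma$, or $\p$. For unit vectors $z,z'\in\CC^n$, the function $\sum_{i,j}z_iz'_j\mu^a_{ij}$ belongs to $B_a(W\times W)$. Hence $\|X\|_{\rm op}\leq C$. Next, let $Z$ be a matrix with $\|Z\|_{\rm op}\leq1$. The tuple $Zf:=(\sum_jZ_{ij}f_j)_i$ satisfies $\El(Zf)\subseteq\El(f)\subseteq W$, and
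$$\sum_{i,j}Z_{ij}\mu^a_{ij}=\sum_i B_a\big(f_i,(Zf)_i\big).$$
By the definition of $\delta_a$ and trace duality, $\|X\|_1\leq Cn^{\delta_a+\e}$. Since $\|X\|_2^2\leq\|X\|_{\rm op}\|X\|_1$ and $n/N\leq n^{-\tau}$, Lemma \ref{lemma: compression}(ii) gives $|\Gamma_\sigma X|\leq 8Cn^{r_a+\e}$. By \eqref{eq: ellipsoid} and the Hahn--Banach theorem, the supremum of $|\Gamma_\sigma X|$ over $\p$ is the supremum of $q$ on $\El(\Gamma_\sigma\mu^a)$. This proves \eqref{eq: compressed} for $\mu^a$, and the proof for $\nu^a$ is the same.

Lemma \ref{lemma: compression}(i) and Fact \ref{fact: rules}(ii) now yield
$$\Sigma(a,b,c)\prec n^{r_a+r_b+(1+\tau)\delta_c}.$$
The choice $\tau=0$ gives the first assertion. For the second, take $\tau=\ro$. Then $r_a\leq\ro a-\ro/2$ for every $a\geq1$. If $b+c=m$ and $b\geq1$, we also have $\ro c\leq\ro m-\ro\leq1-\ro$, by \eqref{eq: critical}. Therefore
$$r_m+r_b+(1+\ro)\delta_c\leq \ro(m+b+c)-\ro+\ro^2c=2\ro m-\ro(1-\ro c)\leq2\ro m-\ro^2,$$
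and $\Sigma(m,b,c)$ is negligible.
\end{proof}

\bigskip
\textbf{Step 3.} \textit{Summation over one index at a time.}\medskip

In the next estimate the order of the matrix $\lambda$ does not appear in the exponent.

\begin{claim}\label{claim: chain} Let $\lambda$ be one of the matrices $\mu^a$ or $\nu^a$. For every $e\geq0$,
$$[\hbar^e]\sum_{i,j}\lambda_{ij}\star g_j\star g_i\prec n^{\ro e}\qquad\text{and}\qquad [\hbar^e]\sum_{i,j}f_i\star f_j\star\lambda_{ij}\prec n^{\ro e}.$$
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: chain}] For $z\in\CC^n$ with $|z|\leq1$, the ellipsoid of the tuple $(\sum_iz_i\lambda_{ij})_j$ is contained in the bounded set $B_a(W\times W)$. By Fact \ref{fact: rules}(ii), with $z$ as an additional parameter,
$$\sum_iz_i\sum_jB_k(\lambda_{ij},g_j)\prec n^{\delta_k}.$$
This says that the tuple $R^k:=(\sum_jB_k(\lambda_{ij},g_j))_i$ satisfies $R^k\prec n^{\delta_k}$. Using Fact \ref{fact: rules}(ii) again, together with \eqref{eq: critical}, we obtain
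$$[\hbar^e]\sum_{i,j}(\lambda_{ij}\star g_j)\star g_i=\sum_{k+l=e}\sum_iB_l(R^k_i,g_i)\prec n^{\ro e}.$$
For the second sum, bracket it as $f_i\star(f_j\star\lambda_{ij})$ and argue in the same way with the tuples $(\sum_jB_k(f_j,\lambda_{ij}))_i$.
\end{proof}

\bigskip
\textbf{Step 4.} \textit{First evaluation of the fourfold product.}\medskip

\begin{claim}\label{claim: Y} The function $Y:=[\hbar^{2m}]\sum_{i,j}f_i\star f_j\star g_j\star g_i$ is negligible.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim: Y}] Since $g_j\star g_i=\sum_b\hbar^b\nu^b_{ij}$, we have
$$Y=\sum_{b=0}^{2m}\,[\hbar^{2m-b}]\sum_{i,j}f_i\star f_j\star\nu^b_{ij}.$$
By Claim \ref{claim: chain}, the terms with $b\geq1$ are $\prec n^{2\ro m-\ro}$, hence negligible. Expanding $f_i\star f_j$ shows that the term with $b=0$ equals $\sum_{a+c=2m}\Sigma(a,0,c)$. By Claim \ref{claim: Sigma} and \eqref{eq: unbalanced}, the summands with $a\neq m$ are negligible.

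It remains to consider $\Sigma(m,0,m)$. We have
$$\Sigma(m,0,m)+\sum_{b=1}^m\Sigma(m,b,m-b)=[\hbar^m]\sum_{i,j}\mu^m_{ij}\star(g_j\star g_i).$$
The right-hand side is $\prec n^{\ro m}$ by Claim \ref{claim: chain}, so it is negligible. The terms with $b\geq1$ on the left are negligible by the second assertion of Claim \ref{claim: Sigma}. Hence so is $\Sigma(m,0,m)$.
\end{proof}

\bigskip
\textbf{Step 5.} \textit{Second evaluation and conclusion.}\medskip

Summing over $j$ first, we get
$$Y=[\hbar^{2m}]\sum_i(f_i\star h)\star g_i=\sum_{a+b+c=2m}\sum_iB_c\big(B_b(f_i,h_a),g_i\big).$$
By Fact \ref{fact: rules}(iii) and (ii), the inner sum is $\prec n^{\delta_a+\delta_c}$. By \eqref{eq: unbalanced}, it is negligible unless $a=c=m$ and $b=0$. In view of Claim \ref{claim: Y}, it follows that
\begin{equation}\label{eq: main term}
\sum_iB_m(h_mf_i,g_i)\quad\text{is negligible.}
\end{equation}

Now compare the coefficients of $\hbar^m$ in the identity $\sum_i(h_m\star f_i)\star g_i=h_m\star h$:
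$$\sum_{b=0}^m\sum_iB_{m-b}\big(B_b(h_m,f_i),g_i\big)=\sum_{b=0}^mB_b(h_m,h_{m-b}).$$
On both sides, the term of index $b$ is $\prec n^{\delta_m+\delta_{m-b}}$, so it is negligible for $b\geq1$. For $b=0$ we find the sum in \eqref{eq: main term} on the left and $h_m^2$ on the right. Thus $h_m^2\prec n^{2\ro m-\kappa}$. As $h_m\prec n$, Lemma \ref{lemma: root} gives
$$\sum_{i=1}^nB_m(f_i,g_i)=h_m\prec n^{\ro m-\kappa/2}.$$
The number $\kappa$ does not depend on $W$, and $W$ was arbitrary. Hence $\delta_m\leq\ro m-\kappa/2$, contrary to \eqref{eq: critical}. We conclude that $\delta_l=0$ for every $l$.

To obtain the inequality in the statement, assume that $w(\xi),w(\eta)\leq1$. Then $\El(\xi)$ and $\El(\eta)$ are contained in the set $W$ of complex-valued linear functions of norm at most $1$, which is bounded in $A$. Multiplying the $\eta_i$ by scalars of modulus one does not change $\El(\eta)$, so for a given $l$ we may assume that all the numbers $B_l(\xi_i,\eta_i)(x)$ are non-negative. Their sum is at most $Cn^\gamma$, because $\gamma>\delta_l$.
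\end{proof}

\section{Symplectic manifolds and Hilbert spaces}\label{sec: consequences}
We now apply Theorem \ref{mth: estimate} to Poisson brackets, beginning with the symplectic ones. We then prove Theorem \ref{mth: Schatten}, and we finish with other algebras of functions.

\begin{proof}[Proof of Theorem \ref{mth: symplectic}] Existence in finite dimensions is proved in \cite{DL, Fe}. A star product on a manifold restricts to the domain of a chart, where it is bounded by Lemma \ref{lemma: bounded}. So it is enough to prove the second assertion.

Let $\omega$ be a symplectic form on $U\subseteq E$, where $\dim E=\infty$. The bracket is, up to a conventional sign, $\{f,g\}=dg(X_f)$, with $X_f$ defined by $\omega(X_f,\cdot)=df$. Fix $x\in U$ and $n\in\N$. The Dvoretzky--Rogers lemma \cite[Lemma 1.3]{DJT} gives vectors $v_1,\dots,v_n\in E$ such that
$$\|v_i\|\geq\frac12\qquad\text{and}\qquad\Big\|\sum_{i=1}^nz_iv_i\Big\|\leq|z|\quad(z\in\R^n).$$
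Let $\xi_i:=\omega_x(v_i,\cdot)$, so that $w(\xi)\leq\|\omega_x\|$. Let $\eta_i\in E^*$ have norm one and satisfy $\eta_i(v_i)=\|v_i\|$, so that $w(\eta)\leq\sqrt n$. Since $X_{\xi_i}(x)=v_i$, we have $|\{\xi_i,\eta_i\}(x)|\geq1/2$. If there were a bounded star product, Theorem \ref{mth: estimate} with $\gamma=1/4$ would give $n/2\leq C\|\omega_x\|\,n^{3/4}$ for all $n$, which is absurd.
\end{proof}

\begin{remark} The obstruction appears at a low order. The vectors above show that $\delta_1\geq1/2$. Hence the critical order in \eqref{eq: critical} satisfies $m\leq2$, and Section \ref{sec: Th A} only uses the coefficients up to order $2m$. So no bounded star product exists even modulo $\hbar^5$. If $E$ is a Hilbert space, orthonormal vectors $v_i$ give $\delta_1=1$ and $m=1$, and none exists modulo $\hbar^3$.
\end{remark}

For the positive part of Theorem \ref{mth: Schatten} we need an elementary mixed-norm inequality. Here $\|\cdot\|_{\ell_p}$ denotes the norm of a sequence, and $p=\infty$ if $m=1$.

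\begin{fact}\label{fact: Holder} Let $F$ be a bounded complex-valued $m$-linear form on $H$, let $(e_i)$ be an orthonormal sequence, and let $p:=m/(m-1)$. For non-negative sequences $t^1,\dots,t^m$,
$$\sum_{i_1,\dots,i_m}t^1_{i_1}\cdots t^m_{i_m}\,|F(e_{i_1},\dots,e_{i_m})|^2\leq2\|F\|^2\prod_{l=1}^m\|t^l\|_{\ell_p}.$$
\end{fact}

\begin{proof} If all indices but one are fixed, the sum of $|F(e_{i_1},\dots,e_{i_m})|^2$ over the remaining index is at most $2\|F\|^2$, by Bessel's inequality for the real and imaginary parts. This settles the case $m=1$. For $m\geq2$, write the general term as
$$\prod_{k=1}^m\Big(|F(e_{i_1},\dots,e_{i_m})|^2\prod_{l\neq k}(t^l_{i_l})^p\Big)^{1/m}.$$
Apply H\"older's inequality, and in the $k$-th factor sum over $i_k$ first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mth: Schatten}] That (i) implies (ii) is Lemma \ref{lemma: bounded}.

Assume (ii), fix $p>1$, and choose $\gamma>0$ with $p(1-\gamma)>1$. Orthonormal systems have $w=1$. Hence Theorem \ref{mth: estimate} gives $\sum_{i\leq n}|\langle\pi e_i,e_i'\rangle|\leq Cn^\gamma$ for any two orthonormal systems $(e_i)$ and $(e_i')$. Let $P$ be an orthogonal projection of finite rank. Applying the inequality to the singular vectors of $\pi P$, we see that its $n$-th singular value is at most $Cn^{\gamma-1}$. So the operators $\pi P$ are bounded in $\Sch_p$, uniformly in $P$, and $\pi\in\Sch_p$.

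Assume (iii). We show that the coefficients of the Moyal product are defined on all smooth functions. Write $\langle\pi u,v\rangle=\sum_is_i\langle u,e_i\rangle\langle v,e_i'\rangle$, where $(e_i)$ and $(e'_i)$ are orthonormal and $s=(s_i)$ is the sequence of singular values. For bounded $m$-linear forms $F,G$ on $H$, set
$$\beta_m(F,G):=\sum_{i_1,\dots,i_m}s_{i_1}\cdots s_{i_m}\,F(e_{i_1},\dots,e_{i_m})\,G(e'_{i_1},\dots,e'_{i_m}),$$
and let $\beta_m^r$ be the part of the sum in which all indices are at most $r$. By the Cauchy--Schwarz inequality and Fact \ref{fact: Holder}, the series converges absolutely, $\beta_m$ is a bounded bilinear form, and
$$\|\beta_m-\beta_m^r\|\leq2m\,\|s\|_{\ell_p}^{m-1}\,\|(s_i)_{i>r}\|_{\ell_p}\to0\qquad(r\to\infty),$$
where $p=m/(m-1)$. Define
$$B_m(f,g)(x):=\frac{1}{2^mm!}\,\beta_m\big(D^mf(x),D^mg(x)\big),$$
and define $B^r_m$ likewise from $\beta_m^r$. These are differential maps into $C^\infty(U)$, and we have $B_1(f,g)-B_1(g,f)=\{f,g\}$. The product $\sum_m\hbar^mB_m^r$ is the pointwise product composed with $\exp\big(\frac\hbar2\sum_{i\leq r}s_i\,\partial_{e_i}\otimes\partial_{e'_i}\big)$. It involves finitely many commuting derivations, so it is associative by the usual computation. By the Leibniz rule, for each $m$ the maps $B_m^r$ are equicontinuous on $C^\infty(U)\times C^\infty(U)$ and converge pointwise to $B_m$. Therefore the associativity identities pass to the limit, and (i) holds.
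\end{proof}

The proof that (ii) implies (iii) takes place at one point. So it also applies to brackets $\{f,g\}(x)=\langle\pi(x)\nabla f(x),\nabla g(x)\rangle$ with variable coefficients, and shows that a star product can exist only if $\pi(x)\in\Sch_p$ for all $x$ and all $p>1$. We make no claim about the converse in this generality.\smallskip

Finally, Section \ref{sec: Th A} uses little about $C^\infty(U)$. The equality $\delta(B_m)=0$ holds for the bounded deformations of any commutative locally convex algebra in which the product has exponent $0$ and Lemma \ref{lemma: root} is valid. In particular, the obstruction is already present for very regular functions.

\begin{theorem}\label{thm: other algebras} None of the following Poisson algebras has a bounded star product:
\begin{enumerate}[\rm (i)]
\item the continuous polynomials on an infinite-dimensional Banach space with a constant symplectic form, topologised as the locally convex direct sum of the Banach spaces of homogeneous polynomials;
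\item the holomorphic functions, with the compact-open topology, on a non-empty open subset of an infinite-dimensional complex Banach space with a holomorphic symplectic form;
\item $C^\infty(M)$, with the seminorms of \S\ \ref{sec: smooth} taken in all charts, where $M$ is an infinite-dimensional symplectic Hilbert manifold.
\end{enumerate}
\end{theorem}

\begin{proof} In (i), a set is bounded if and only if its members have bounded degree and are uniformly bounded on the unit ball. In (ii), a set is bounded if and only if it is uniformly bounded on compact sets. In both cases the product has exponent $0$, by the Cauchy--Schwarz inequality at each point, and Lemma \ref{lemma: root} follows from $\sup|u^2|=(\sup|u|)^2$. Linear functions of norm at most $1$ form a bounded set. Hence the inequality of Theorem \ref{mth: estimate} holds, and the proof of Theorem \ref{mth: symplectic} applies, with complex scalars in (ii).

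In (iii), Fact \ref{fact: rules}(i) and Lemma \ref{lemma: root} are verified chart by chart. Take a chart around a point $x$ and a function $\chi\in C^\infty(M)$ that is supported in its domain and equals $1$ near $x$. The linear map $\xi\mapsto\chi\xi$ sends the linear functions of norm at most $1$ in the chart to a bounded subset of $C^\infty(M)$, and it preserves brackets at $x$. So the proof of Theorem \ref{mth: symplectic} applies to the functions $\chi\xi_i$ and $\chi\eta_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} Z.~Ammari and F.~Nier, \emph{Mean field limit for bosons and infinite dimensional phase-space analysis}, Ann. Henri Poincar\'e \textbf{9} (2008), 1503--1574.

\bibitem{BFFLS} F.~Bayen, M.~Flato, C.~Fr{\o}nsdal, A.~Lichnerowicz, and D.~Sternheimer, \emph{Deformation theory and quantization. I. Deformations of symplectic structures}, Ann. Physics \textbf{111} (1978), 61--110.

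\bibitem{CP} E.J.~Cand\`es and Y.~Plan, \emph{Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements}, IEEE Trans. Inform. Theory \textbf{57} (2011), 2342--2359.

\bibitem{Ch} S.~Chevet, \emph{S\'eries de variables al\'eatoires gaussiennes \`a valeurs dans $E\hat\otimes_\varepsilon F$. Application aux produits d'espaces de Wiener abstraits}, S\'eminaire sur la G\'eom\'etrie des Espaces de Banach (1977--1978), Exp. No.~19, \'Ecole Polytechnique, Palaiseau, 1978.

\bibitem{DL} M.~De Wilde and P.B.A.~Lecomte, \emph{Existence of star-products and of formal deformations of the Poisson Lie algebra of arbitrary symplectic manifolds}, Lett. Math. Phys. \textbf{7} (1983), 487--496.

\bibitem{DJT} J.~Diestel, H.~Jarchow, and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{Di} G.~Dito, \emph{Deformation quantization on a Hilbert space}, in: Noncommutative geometry and physics, World Scientific, 2005; arXiv:math/0406583.

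\bibitem{Di2} G.~Dito, \emph{The necessity of wheels in universal quantization formulas}, Comm. Math. Phys. \textbf{338} (2015), 523--532; arXiv:1308.4386.

\bibitem{DiL} G.~Dito and R.~L\'eandre, \emph{Stochastic Moyal product on the Wiener space}, J. Math. Phys. \textbf{48} (2007), 023509.

\bibitem{DF} M.~D\"utsch and K.~Fredenhagen, \emph{Perturbative algebraic field theory, and deformation quantization}, Fields Inst. Commun. \textbf{30} (2001), 151--160.

\bibitem{Fe} B.V.~Fedosov, \emph{A simple geometrical construction of deformation quantization}, J. Differential Geom. \textbf{40} (1994), 213--238.

\bibitem{Go} Y.~Gordon, \emph{Some inequalities for Gaussian processes and applications}, Israel J. Math. \textbf{50} (1985), 265--289.

\bibitem{Ko} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003), 157--216.

\bibitem{Pe} J.~Peetre, \emph{Rectification \`a l'article ``Une caract\'erisation abstraite des op\'erateurs diff\'erentiels''}, Math. Scand. \textbf{8} (1960), 116--120.

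\bibitem{Pi} G.~Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. \textbf{49} (2012), 237--323.

\bibitem{RFP} B.~Recht, M.~Fazel, and P.A.~Parrilo, \emph{Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization}, SIAM Rev. \textbf{52} (2010), 471--501.

\bibitem{SW} M.~Sch\"otz and S.~Waldmann, \emph{Convergent star products for projective limits of Hilbert spaces}, J. Funct. Anal. \textbf{274} (2018), 1381--1423; arXiv:1703.05577.

\bibitem{Sh} B.~Shoikhet, \emph{An $L_\infty$ algebra structure on polyvector fields}, Selecta Math. (N.S.) \textbf{24} (2018), 1691--1728.

\bibitem{Wa} S.~Waldmann, \emph{A nuclear Weyl algebra}, J. Geom. Phys. \textbf{81} (2014), 10--46.

\bibitem{Wi} T.~Willwacher, \emph{The obstruction to the existence of a loopless star product}, C. R. Math. Acad. Sci. Paris \textbf{352} (2014), 881--883; arXiv:1309.7921.

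\end{thebibliography}
\end{document}
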